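\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Result}{Main Result}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gm}{\gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Aubry-Mather and weak KAM theorems for strictly increasing contact Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H(x,u,p)$ be an admissible contact Hamiltonian over a closed manifold, Tonelli in $p$ and with $0<\partial H/\partial u\leq\lambda$. Wang, Wang and Yan proved that $H(x,u,Du)=0$ has a unique backward weak KAM solution $u_-$ and a maximal forward one $u_+$, and that the Aubry set is a Lipschitz graph, equal to the intersection of the pseudographs of $u_-$ and $u_+$. We derive all five of their main results from two differential inequalities for dominated functions. Apart from elementary analysis, the proof uses only Tonelli's compactness theorem and the classical weak KAM theorem.
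\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Motivation and background}

Throughout, $M$ is a closed connected smooth manifold with a fixed Riemannian metric. A function $H(x,u,p)$ on $T^*M\times\R$ generates a local flow $\Phi_t$ that preserves the contact structure $\ker(du-p\,dx)$. With subscripts for partial derivatives, its equations are
\begin{equation}\label{CH}\tag{CH}
\dot x=H_p,\qquad \dot p=-H_x-H_u\,p,\qquad \dot u=p\cdot H_p-H .
\end{equation}
They form the characteristic system of
\begin{equation}\label{HJ}\tag{HJ}
H(x,u,Du)=0 .
\end{equation}

When $H$ does not depend on $u$, the action minimizing orbits are described by the theories of Mather \cite{Mat}, Ma\~n\'e \cite{Mn} and Fathi \cite{Fat97,Fat}. Mar\`o and Sorrentino \cite{MS} treated $H=\lambda u+H_0(x,p)$. The general strictly increasing case is due to Wang, Wang and Yan \cite{WWY}. We keep their hypotheses: $H$ is $C^3$ and
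\begin{itemize}
\item[\textbf{(H1)}] $H_{pp}$ is positive definite everywhere;
\item[\textbf{(H2)}] $p\mapsto H(x,u,p)$ is superlinear for all $(x,u)$;
\item[\textbf{(H3)}] $0<H_u\leq\lambda$ for some constant $\lambda$;
\item[\textbf{(A)}] for some $a\in\R$, Ma\~n\'e's critical value of $H(x,a,p)$ is zero.
\end{itemize}

The proof in \cite{WWY} has three substantial inputs. The first is the theory of implicit action functions \cite{WWY0,WWY1}: existence and regularity of their minimizers, and their Lipschitz, minimality and reversibility properties. The second is the large time convergence theorem of \cite{SWY}. The third is the semiconcavity theory of viscosity solutions \cite{CS}. The extension to non-decreasing Hamiltonians in \cite{WWYII} builds on the same foundation. Ni, Wang and Yan \cite{NWY} obtain the forward solution for merely continuous Hamiltonians, where there is no flow, after constructing the implicit semigroup by viscosity methods.

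Our proof uses none of these three inputs. Two observations take their place.
\begin{itemize}
\item The only minimizers we need are curves calibrated by a Lipschitz function on $M$, and their speed is bounded for a trivial reason. A single Taylor expansion then gives both the equations \eqref{CH} and the quadratic bounds behind the graph theorem (Lemma \ref{var}).
\item Solve Herglotz' equation $\dot w=L(\gm,w,\dot\gm)$ along an \emph{arbitrary} curve $\gm$. If $w$ lies below a dominated function, the gap decays exponentially, at a rate independent of $\gm$ (Lemma \ref{decay}). This yields the uniqueness of $u_-$, the maximality of $u_+$, the description of static curves and the behavior of barrier functions.
\end{itemize}

Several ingredients are borrowed. Herglotz' principle, its equivalence with the implicit principle, and the integrating factor of Lemma \ref{var} are found in \cite{CCWY,CCJWY}. A first order form of the variation in that lemma is \cite[Lemma 4.3]{WWY}, and time reversal is also used in \cite{WWY}. The closest precursor of Lemma \ref{decay} is due to Jin and Yan \cite{JY}, who use $u_-(x)-u$ as a Lyapunov function along orbits of \eqref{CH}. Having the estimate uniformly along all curves is what lets us do without a theory of minimizers. For earlier exponential convergence results see \cite{JW}. The monotone limit in Proposition \ref{mono} and the sandwich and three point arguments in Section \ref{s:three} follow Fathi's treatment of the classical case \cite{Fat}.

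\subsection{Statement of main results}

The definitions and the numbering of the results are those of \cite{WWY}. Let
\[
L(x,u,\dot x)=\sup_p\{p\cdot\dot x-H(x,u,p)\}.
\]
A function $u\in C(M,\R)$ is \emph{dominated}, written $u\prec L$, if
\[
u(\gm(t_2))-u(\gm(t_1))\leq\int_{t_1}^{t_2}L(\gm,u(\gm),\dot\gm)\,ds
\]
for all continuous piecewise $C^1$ curves $\gm:[t_1,t_2]\to M$. A curve is \emph{$u$-calibrated} if equality holds on each compact subinterval of its domain. A dominated $u$ is a \emph{backward} (resp.\ \emph{forward}) \emph{weak KAM solution} of \eqref{HJ} if each point of $M$ is $\gm(0)$ for a $u$-calibrated $C^1$ curve $\gm$ on $(-\infty,0]$ (resp.\ $[0,+\infty)$). These solutions form the sets $\cS_-$ and $\cS_+$. The \emph{pseudograph} $G_u$ is the closure of the set of $1$-jets $(x,u(x),Du(x))$ at points of differentiability of $u$. Let $\pi:T^*M\times\R\to M$ be the projection.

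The \emph{action function} and the \emph{solution semigroups} are defined in \cite{WWY0,WWY1} as the continuous solutions of
\begin{align}
h_{x_0,u_0}(x,t)&=\inf_{\gm(0)=x_0,\ \gm(t)=x}\Big\{u_0+\int_0^tL\big(\gm(s),h_{x_0,u_0}(\gm(s),s),\dot\gm(s)\big)ds\Big\},\label{ih}\\
T_t^-\varphi(x)&=\inf_{\gm(t)=x}\Big\{\varphi(\gm(0))+\int_0^tL\big(\gm(s),T^-_s\varphi(\gm(s)),\dot\gm(s)\big)ds\Big\},\label{im}\\
T_t^+\varphi(x)&=\sup_{\gm(0)=x}\Big\{\varphi(\gm(t))-\int_0^tL\big(\gm(s),T^+_{t-s}\varphi(\gm(s)),\dot\gm(s)\big)ds\Big\}.\label{ip}
\end{align}
The curves are Lipschitz in \eqref{ih}, where $t>0$, and absolutely continuous in \eqref{im} and \eqref{ip}, where $\varphi\in C(M,\R)$. We use nothing about these objects beyond their defining equations.

A locally Lipschitz curve $(x(\cdot),u(\cdot)):\R\to M\times\R$ is \emph{static} if
\begin{align}
u(t_2)&=h_{x(t_1),u(t_1)}(x(t_2),t_2-t_1)&&\text{for all }t_1<t_2,\label{st1}\\
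u(t_2)&=\inf_{s>0}h_{x(t_1),u(t_1)}(x(t_2),s)&&\text{for all }t_1,t_2.\label{st2}
\end{align}
We shall see that $(x,u,L_{\dot x}(x,u,\dot x))$ is then an orbit of \eqref{CH}. The \emph{Aubry set} $\tilde\cA$ is the union of these orbits, and $\cA=\pi\tilde\cA$.

Assume (H1)--(H3) and (A) from now on. Proposition \ref{uniq} shows that $\cS_-$ has exactly one element $u_-$. Below, $v_+$ is any element of $\cS_+$.

\begin{Result}\label{R1}
$\Phi_t$ is defined on $G_{u_-}$ for all $t\leq0$ and maps this set into itself. The same is true of $G_{v_+}$ for $t\geq0$. Moreover $H=0$ on $G_{u_-}$.
\end{Result}

Put $\tilde\Sigma=\bigcap_{t\geq0}\Phi_{-t}(G_{u_-})$ and $\Sigma=\pi\tilde\Sigma$.

\begin{Result}\label{R2}
As $t\to+\infty$, $T_t^+u_-$ converges uniformly to some $u_+\in\cS_+$, and $T_t^-u_+$ converges uniformly to $u_-$. One has $u_+\leq u_-$, with equality on $\Sigma$, and $u_+$ is the largest element of $\cS_+$.
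\end{Result}

The \emph{barrier function} of $v_+$ is $B_{v_+}=u_--v_+$. Let $\cI_{v_+}$ be its zero set.

\begin{Result}\label{R3}
$u_-$ and $v_+$ are $C^{1,1}$ on $\cI_{v_+}$. More precisely, at the points of $\cI_{v_+}$ they have a common differential and uniformly quadratic Taylor remainders, and this differential is Lipschitz on $\cI_{v_+}$.
\end{Result}

Put $\tilde\cI_{v_+}=\{(x,u_-(x),Du_-(x)):x\in\cI_{v_+}\}$. The central theorem is the following.

\begin{Result}\label{R4}
The Aubry set is non-empty, compact and invariant, and
\[
\tilde\cA=\tilde\Sigma=\tilde\cI_{u_+}=G_{u_-}\cap G_{u_+}.
\]
The map $\pi:\tilde\cA\to\cA$ is a bi-Lipschitz homeomorphism.
\end{Result}

\begin{Result}\label{R5}
Along a $v_+$-calibrated curve $\gm:[0,+\infty)\to M$, the function $B_{v_+}$ is non-negative, non-increasing, and tends to zero exponentially. If $\gm(0)\notin\cA$, it is strictly decreasing.
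\end{Result}

\begin{corollary}\label{cor}
The $\alpha$-limit set of each point of $G_{u_-}$ lies in $\tilde\cA$. The $\omega$-limit set of each point of $G_{v_+}$ lies in $\tilde\cI_{v_+}$, and $\emptyset\neq\tilde\cI_{v_+}\subset\tilde\cA$.
\end{corollary}

The paper \cite{WWY} also contains an auxiliary characterization of (A) for non-decreasing Hamiltonians. It is neither used nor reproved here.

\subsection{Notation and terminology}

We write $d$ and $\|\cdot\|$ for the Riemannian distance and norm, $|\cdot|$ for the Euclidean norm, and $U_r$ for the open ball of radius $r$ about $0$ in $\R^n$. We fix finitely many charts of $M$, each onto a neighborhood of $\overline{U_3}$, whose balls $U_1$ cover $M$. For a function $u$ on $M$, let
\[
Z_u=\{(x,u(x),p):(x,p)\in T^*M\}.
\]

\medskip
\noindent{\em Outline of the paper.} Section 2 rewrites the definitions in terms of Herglotz' equation. Section 3 proves the two inequalities and constructs $u_-$. Section 4 deduces Main Results 1--5.

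\section{Preliminaries}

The Lagrangian $L$ is $C^2$. It is convex in $\dot x$, and superlinear in $\dot x$ uniformly for bounded $u$. At points related by $p=L_{\dot x}$, equivalently $\dot x=H_p$, one has $L_x=-H_x$ and $L_u=-H_u$. In particular $-\lambda\leq L_u<0$.

We quote two classical theorems. Both concern Lagrangians $\ell(x,\dot x)$ that do not depend on $u$.

\medskip
\noindent\textbf{Tonelli's theorem} (\cite[Chapter 3]{BGH}, applied in charts). {\em Let $\ell$ and $\ell_{\dot x}$ be continuous, with $\ell$ convex and uniformly superlinear in $\dot x$. A sequence of absolutely continuous curves $[0,t]\to M$ with bounded actions $\int\ell$ has a subsequence converging uniformly to an absolutely continuous curve. The action of the limit is at most the lower limit of the actions along the subsequence.}

\medskip
\noindent\textbf{Weak KAM theorem} (\cite{Fat97,Fat}). {\em A Tonelli Lagrangian $\ell$ with critical value zero has a backward weak KAM solution, in the sense defined above with $\ell$ in place of $L$.}

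\subsection{Paths and solution semigroups}

A \emph{path} is a locally absolutely continuous curve $(\gm,w)$ in $M\times\R$ with
\[
\dot w=L(\gm,w,\dot\gm)\quad\text{a.e.}
\]
We call $w$ a \emph{lift} of $\gm$. Since $|L_u|\leq\lambda$, a curve for which $L(\gm,0,\dot\gm)$ is locally integrable has exactly one lift with a given value at a given time. The difference $\rho$ of two lifts satisfies $\dot\rho=k(t)\rho$ with $|k|\leq\lambda$, so distinct lifts never meet. By the third equation of \eqref{CH}, the $(x,u)$-component of an orbit is a path.

\begin{lemma}\label{explicit}
With $(\gm,w)$ ranging over paths on $[0,t]$,
\begin{align*}
h_{x_0,u_0}(x,t)&=\inf\{w(t):\ \gm\text{ Lipschitz},\ \gm(0)=x_0,\ w(0)=u_0,\ \gm(t)=x\},\\
T_t^-\varphi(x)&=\inf\{w(t):\ w(0)=\varphi(\gm(0)),\ \gm(t)=x\},\\
T_t^+\varphi(x)&=\sup\{w(0):\ w(t)=\varphi(\gm(t)),\ \gm(0)=x\}.
\end{align*}
\end{lemma}

This translation is known \cite{CCWY}, and a short proof is given in the Appendix. From here on we work only with the right-hand sides. They make sense for any bounded $\varphi$, and give bounded functions because $L\geq-C-\lambda|u|$. Comparing lifts shows that $T_t^\pm$ preserves order and is $e^{\lambda t}$-Lipschitz for the supremum norm. Cutting and joining paths then gives $T^\pm_{t+s}=T^\pm_tT^\pm_s$.

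We shall use \emph{time reversal}. The map $(\gm(t),w(t))\mapsto(\gm(-t),-w(-t))$ takes the paths of $L$ to those of $\check L(x,u,\dot x)=L(x,-u,-\dot x)$. Hence $T_t^+\varphi=-\check T_t^-(-\varphi)$. Also, $u\mapsto-u$ preserves domination and exchanges forward and backward solutions. Lemmas \ref{dom}, \ref{cpt}, \ref{var} and Proposition \ref{mono} use (H3) only through $|L_u|\leq\lambda$, so they apply to $\check L$ as well.

\subsection{Dominated functions}

The \emph{gap} of a path $(\gm,w)$ with respect to a function $u$ is
\[
g(t)=u(\gm(t))-w(t).
\]

\begin{lemma}\label{dom}
A bounded function $u$ is dominated if and only if $u\leq T_t^-u$ for all $t\geq0$. In that case:
\begin{itemize}
\item[(a)] $|u(x)-u(y)|\leq C_0(1+|u(y)|)\,d(x,y)$, with $C_0$ depending only on $L$;
\item[(b)] $(u\circ\gm)'\leq L(\gm,u(\gm),\dot\gm)$ a.e.\ along each absolutely continuous curve;
\item[(c)] along a path, each of the conditions $g\leq0$ and $g<0$ persists in forward time.
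\end{itemize}
\end{lemma}

\begin{proof}
As distinct lifts never meet, (c) is equivalent to $u\leq T_t^-u$ for all $t$.

Assume (c). Join $x$ and $y$ by a unit speed minimizing geodesic, and take the lift that equals $u(y)$ at the end $y$. Since $|\dot w|\leq C+\lambda|w|$, its value $r$ at the end $x$ satisfies $|r-u(y)|\leq C_0(1+|u(y)|)d(x,y)$. By (c), $u(x)\leq r$ if the geodesic runs from $y$ to $x$, and $u(x)\geq r$ if it runs from $x$ to $y$. This proves (a), so $u$ is Lipschitz. If we assume $u\prec L$ instead, the same geodesics show directly that $u$ is Lipschitz.

Under either assumption, every $C^1$ curve $\beta$ satisfies
\[
u(\beta(s))\leq u(\beta(0))+sL\big(\beta(0),u(\beta(0)),\dot\beta(0)\big)+o(s)\quad\text{as }s\downarrow0 .
\]
At a time $t$ where $\gm$ and $u\circ\gm$ are differentiable, choose $\beta$ with $(\beta,\dot\beta)(0)=(\gm,\dot\gm)(t)$. Then $u(\gm(t+s))=u(\beta(s))+o(s)$, and (b) follows.

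Finally, (b) gives $u\prec L$ by integration. Along a path it gives
\begin{equation}\label{gap}
\dot g\leq L(\gm,u(\gm),\dot\gm)-L(\gm,u(\gm)-g,\dot\gm)\leq\lambda|g| ,
\end{equation}
and Gronwall's inequality yields $u\leq T_t^-u$.
\end{proof}

Let $u\prec L$ have Lipschitz constant $K$. We now allow calibrated curves to be absolutely continuous, so that $\gm$ is $u$-calibrated exactly when $(\gm,u\circ\gm)$ is a path. In that case $L(\gm,u(\gm),\dot\gm)=(u\circ\gm)'\leq K\|\dot\gm\|$ a.e. By superlinearity,
\begin{equation}\label{speed}
\text{the speed of $u$-calibrated curves is bounded by a constant depending only on $u$.}
\end{equation}

\begin{lemma}\label{cpt}
Let $u\prec L$, and let $(\gm_n,w_n)$ be paths on $[0,t]$ whose gaps satisfy $g_n(0)=0$ and $g_n(t)\to0$. Then a subsequence of $\gm_n$ converges uniformly to a $u$-calibrated curve.
\end{lemma}

\begin{proof}
We have $g_n\leq0$, so $e^{\lambda s}g_n(s)$ is non-increasing by \eqref{gap}. Thus $g_n\to0$ uniformly, and
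\[
\int_0^tL(\gm_n,u(\gm_n),\dot\gm_n)\,ds=u(\gm_n(t))-u(\gm_n(0))+o(1).
\]
Tonelli's theorem for $\ell=L(x,u(x),\dot x)$ gives a limit curve $\gm$ with action at most $u(\gm(t))-u(\gm(0))$. Hence equality holds a.e.\ in Lemma \ref{dom}(b).
\end{proof}

\section{Calibrated curves and weak KAM solutions}

\subsection{The variation inequality}

\begin{lemma}\label{var}
Let $u\prec L$ and let $\gm$ be $u$-calibrated on a non-degenerate interval $J$. Then $\gm$ is $C^1$, and with $p=L_{\dot x}(\gm,u(\gm),\dot\gm)$ the curve $(\gm,u(\gm),p)$ is an orbit of \eqref{CH}. If $x=\gm(t)\in U_1$ in one of the charts, $\tau>0$ and $|y|\leq1$, then
\begin{align}
u(x+y)-u(x)-p(t)\cdot y&\leq C|y|^2&&\text{if }[t-\tau,t]\subset J,\label{up}\\
u(x+y)-u(x)-p(t)\cdot y&\geq-C|y|^2&&\text{if }[t,t+\tau]\subset J,\label{low}
\end{align}
where $C$ depends only on $u$ and $\tau$.
\end{lemma}

\begin{proof}
By \eqref{speed} we may take $\tau\leq1$ so small, depending only on $u$, that $\gm$ stays in $U_2$ during $J\cap[t-\tau,t+\tau]$. On a subinterval $[t_1,t_2]$ of this set, let $\xi$ be a $C^1$ curve in $\R^n$ with $|\xi|\leq1$ and $|\dot\xi|\leq1/\tau$. Put $\rho=u(\gm+\xi)-u(\gm)$. Since $u$ is Lipschitz, $|\rho|\leq C|\xi|$. Lemma \ref{dom}(b), calibration and Taylor's formula give, almost everywhere,
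\begin{align*}
\dot\rho&\leq L(\gm+\xi,u(\gm)+\rho,\dot\gm+\dot\xi)-L(\gm,u(\gm),\dot\gm)\\
&\leq L_x\cdot\xi+L_u\,\rho+p\cdot\dot\xi+C\|\xi\|_{C^1}^2 .
\end{align*}
Here the derivatives of $L$ are evaluated at $(\gm,u(\gm),\dot\gm)$, and $C$ is uniform because all arguments lie in a fixed compact set. Multiply by $\mu(s)=\exp(-\int_t^sL_u)\in[e^{-\lambda},e^\lambda]$ and integrate:
\begin{equation}\label{key}
\big[\mu\rho\big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\mu\,(L_x\cdot\xi+p\cdot\dot\xi)\,ds+C\|\xi\|_{C^1}^2 .
\end{equation}

Suppose first that $\xi$ vanishes at both ends, so that the left side is zero. Replacing $\xi$ by $\pm\varepsilon\xi$ and letting $\varepsilon\to0$, we see that the integral vanishes. By du Bois-Reymond's lemma, $\mu p$ agrees a.e.\ with a Lipschitz function whose derivative is $\mu L_x$. As $\dot\gm=H_p(\gm,u(\gm),p)$ a.e., the curve $\gm$ is $C^1$. Moreover $\dot p=L_x+L_up=-H_x-H_up$. Together with $(u\circ\gm)'=L$, this is \eqref{CH}.

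For general $\xi$, the integral in \eqref{key} now equals $[\mu\,p\cdot\xi]_{t_1}^{t_2}$. Therefore
\[
\big[\mu(\rho-p\cdot\xi)\big]_{t_1}^{t_2}\leq C\|\xi\|_{C^1}^2 .
\]
Take $\xi$ affine, equal to $y$ at $t$ and to $0$ at $t-\tau$, to get \eqref{up}. Take it equal to $y$ at $t$ and to $0$ at $t+\tau$ to get \eqref{low}.
\end{proof}

Thus \emph{the $u$-calibrated curves are exactly the projections of the orbit segments contained in $Z_u$}. At an interior time both \eqref{up} and \eqref{low} hold. So $u$ is differentiable at $\gm(t)$, and
\begin{equation}\label{interior}
p(t)=Du(\gm(t)),\qquad H(\gm,u(\gm),p)=p\cdot\dot\gm-L=(u\circ\gm)'-L=0 .
\end{equation}

\subsection{The decay inequality}

\begin{lemma}\label{decay}
Given $u\prec L$ and $A>0$, there is $\delta>0$ such that the gap of every path $(\gm,w)$ on $[0,t]$ satisfies:
\begin{itemize}
\item[(1)] if $g(0)\leq A$, then $g(t)\leq e^{-\delta t}\max\{g(0),0\}$;
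\item[(2)] if $|g(0)|\leq A$ and $\gm$ is $u$-calibrated, then $|g(t)|\leq e^{-\delta t}|g(0)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K$ be a Lipschitz constant of $u$ and let $N=\|u\|_\infty+A$. Choose $R$, and then $\delta\in(0,1/A]$, such that for $|r|\leq N$
\[
L(x,r,\dot x)\geq K\|\dot x\|+1\quad\text{if }\|\dot x\|>R,\qquad L_u(x,r,\dot x)\leq-\delta\quad\text{if }\|\dot x\|\leq R .
\]

(1) By \eqref{gap} and $L_u<0$, the function $\max\{g,0\}$ is non-increasing, so $g\leq A$ throughout. Consider almost any time at which $g>0$; then $|w|\leq N$. If $\|\dot\gm\|\leq R$, the first inequality in \eqref{gap} gives $\dot g\leq-\delta g$. If $\|\dot\gm\|>R$, then
\[
\dot g\leq K\|\dot\gm\|-L(\gm,w,\dot\gm)\leq-1\leq-\delta g .
\]
Integration gives (1).

(2) Now $\|\dot\gm\|\leq R$, and the first inequality in \eqref{gap} is an equality. So $\dot g=k(s)g$, where $k$ is an average of $L_u$ and hence negative. Thus $|g|\leq A$ throughout, and consequently $k\leq-\delta$.
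\end{proof}

\subsection{Existence and uniqueness}

\begin{proposition}\label{mono}
Let $\varphi\prec L$. If $\inf_MT_t^-\varphi$ is bounded above in $t$, then $T_t^-\varphi$ increases uniformly to an element of $\cS_-$. If $\sup_MT_t^+\varphi$ is bounded below in $t$, then $T_t^+\varphi$ decreases uniformly to an element of $\cS_+$.
\end{proposition}

\begin{proof}
By time reversal it suffices to treat $\varphi_t=T_t^-\varphi$. We have
\[
\varphi_{t+s}=T_s^-\varphi_t=T_t^-T_s^-\varphi\geq\varphi_t .
\]
So the $\varphi_t$ increase with $t$, and they are dominated by Lemma \ref{dom}. Their minima are bounded. Lemma \ref{dom}(a) then shows first that they are uniformly bounded, and next that they are equi-Lipschitz. Hence they converge uniformly to some $u$. By continuity $T_s^-u=u$ for all $s$, and so $u\prec L$.

Apply Lemma \ref{cpt} to a minimizing sequence for $T_1^-u(x)=u(x)$. This gives a $u$-calibrated curve of duration $1$ ending at $x$. Repeating this from its initial point, and so on, we obtain a calibrated curve on $(-\infty,0]$. It is $C^1$ by Lemma \ref{var}.
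\end{proof}

\begin{proposition}\label{uniq}
The set $\cS_-$ has exactly one element $u_-$, and $u_-$ is the largest dominated function. For all $\varphi\in C(M,\R)$ and all $(x_0,u_0)$, both $T_t^-\varphi$ and $h_{x_0,u_0}(\cdot,t)$ converge uniformly to $u_-$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
By (A), the classical Lagrangian $L(x,a,\dot x)$ has a backward weak KAM solution. Adding constants to it gives two such solutions with $\psi_0\leq a\leq\psi_1$. Since $L_u<0$, we have $\psi_0\prec L$. Each point is the end of a curve $\gm$ on $(-\infty,0]$ along which
\[
(\psi_1\circ\gm)'=L(\gm,a,\dot\gm)\geq L(\gm,\psi_1(\gm),\dot\gm).
\]
A lift of $\gm$ that starts below $\psi_1\circ\gm$ therefore stays below it. Thus $T_t^-\psi_0\leq\psi_1$, and Proposition \ref{mono} shows that $\cS_-\neq\emptyset$.

Take any $u_-\in\cS_-$, and apply Lemma \ref{decay} to $u_-$ with $A>\|\varphi-u_-\|_\infty$. By (1), every path competing for $T_t^-\varphi(x)$ has $w(t)\geq u_-(x)-Ae^{-\delta t}$. By (2), a calibrated curve ending at $x$ provides a competitor with $w(t)\leq u_-(x)+Ae^{-\delta t}$. Hence $T_t^-\varphi\to u_-$ uniformly, which also shows that $u_-$ is unique. If $\varphi\prec L$, then $\varphi\leq T_t^-\varphi\to u_-$.

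For $h_{x_0,u_0}(x,t)$ the lower bound is obtained in the same way. For the upper bound, let $\gm$ be calibrated on $(-\infty,0]$ with $\gm(0)=x$. Go from $x_0$ to $\gm(1-t)$ in unit time along a minimizing geodesic, and then follow $\gm$. For the lift starting at $u_0$, the gap at time $1$ is bounded independently of $x$ and $t$, so (2) applies.
\end{proof}

\section{Proofs of Main Results}

\subsection{Proof of Main Result \ref{R1}}

We claim that
\begin{equation}\label{G}
G_{u_-}=\{z:\Phi_t(z)\in Z_{u_-}\ \ \forall t\leq0\},\qquad
G_{v_+}=\{z:\Phi_t(z)\in Z_{v_+}\ \ \forall t\geq0\},
\end{equation}
where the conditions include the existence of $\Phi_t(z)$.

Let $\Gamma$ be the right-hand side of the first identity. By \eqref{speed}, the backward orbits of its points stay in one compact subset of $Z_{u_-}$. So $\Gamma$ is compact, by continuous dependence on initial data. Since $u_-\in\cS_-$, over each $x\in M$ there is a point $(x,u_-(x),p)\in\Gamma$. If $u_-$ is differentiable at $x$, then \eqref{up} forces $p=Du_-(x)$. Hence $G_{u_-}\subset\Gamma$.

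Conversely, let $z\in\Gamma$. By \eqref{interior}, for each $t<0$ the point $\Phi_t(z)$ is a $1$-jet of $u_-$ at which $H=0$. Letting $t\to0$ gives $z\in G_{u_-}$ and $H(z)=0$.

The second identity is proved in the same way, with \eqref{low} in place of \eqref{up}. The invariance statements are immediate from \eqref{G}. \qed

\medskip
It follows that $\tilde\Sigma$ is a decreasing intersection of non-empty compact sets, and that
\begin{equation}\label{Sigma}
\tilde\Sigma=\{z:\Phi_t(z)\in Z_{u_-}\ \ \forall t\in\R\}.
\end{equation}
So $\tilde\Sigma$ is non-empty, compact and invariant.

\subsection{Proof of Main Result \ref{R2}}

By Lemma \ref{dom} and time reversal, $T_t^+u_-\leq u_-$. Equality holds on $\Sigma$, because by \eqref{Sigma} a calibrated curve on $[0,+\infty)$ starts at each point of $\Sigma$. As $\Sigma\neq\emptyset$, Proposition \ref{mono} shows that $T_t^+u_-$ decreases uniformly to some $u_+\in\cS_+$. Clearly $u_+\leq u_-$, with equality on $\Sigma$.

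Proposition \ref{uniq} gives $T_t^-u_+\to u_-$, and also $v_+\leq u_-$ for every $v_+\in\cS_+$. The forward calibrated curves of $v_+$ show that $v_+\leq T_t^+v_+$. Therefore $v_+\leq T_t^+u_-\to u_+$. \qed

\subsection{Proof of Main Result \ref{R3}}\label{s:three}

Let $x\in\cI_{v_+}\cap U_1$ in one of the charts. Take any points $(x,u_-(x),p_-)\in G_{u_-}$ and $(x,v_+(x),p_+)\in G_{v_+}$; they exist by \eqref{G}. We have $v_+\leq u_-$, with equality at $x$. So \eqref{G}, \eqref{up} and \eqref{low} give, for $|y|\leq1$,
\[
p_+\cdot y-C|y|^2\leq v_+(x+y)-v_+(x)\leq u_-(x+y)-u_-(x)\leq p_-\cdot y+C|y|^2,
\]
with $C$ independent of $x$. Hence $p_+=p_-=Du_-(x)=Dv_+(x)$, and both Taylor remainders are bounded by $C|y|^2$.

Let $x'\in\cI_{v_+}\cap U_1$ with $r=|x'-x|\leq\frac12$, and let $|y|=r$. Expand $u_-(x'+y)$ about $x'$ and about $x$, and expand $u_-(x')$ about $x$. Combining the three expansions gives
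\[
|(Du_-(x')-Du_-(x))\cdot y|\leq Cr^2+4Cr^2+Cr^2 .
\]
So $|Du_-(x')-Du_-(x)|\leq6C|x'-x|$. As $\cI_{v_+}$ is compact, $Du_-$ is Lipschitz on it. \qed

\medskip
Every point of $G_{u_-}\cap G_{v_+}$ lies over $\cI_{v_+}$, and $p_\pm$ above were arbitrary. We have therefore also shown that
\begin{equation}\label{I}
\tilde\cI_{v_+}=G_{u_-}\cap G_{v_+}=G_{v_+}\cap\pi^{-1}(\cI_{v_+}).
\end{equation}

\subsection{Proof of Main Result \ref{R4}}

\noindent{\em Step 1: $\tilde\cI_{v_+}\subset\tilde\Sigma$ for every $v_+$, with equality for $u_+$.}
Let $z\in\tilde\cI_{v_+}$. By \eqref{I} and \eqref{G}, its backward orbit lies in $Z_{u_-}$ and its forward orbit lies in $Z_{v_+}$. Along the forward orbit, the gap with respect to $u_-$ is $B_{v_+}\geq0$, and it vanishes at time $0$. By Lemma \ref{dom}(c) it stays zero. So $z\in\tilde\Sigma$ by \eqref{Sigma}.

Conversely, $u_+=u_-$ on $\Sigma$, so an orbit in $\tilde\Sigma$ lies in $Z_{u_-}\cap Z_{u_+}$. Hence $\tilde\Sigma\subset G_{u_-}\cap G_{u_+}=\tilde\cI_{u_+}$.

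\medskip
\noindent{\em Step 2: orbits in $\tilde\Sigma$ are static.}
Along such an orbit $u(t)=u_-(x(t))$. By Lemma \ref{dom}(c),
\[
h_{x(t_1),u(t_1)}(x(t_2),s)\geq u_-(x(t_2))=u(t_2)\qquad\text{for all }t_1,t_2\text{ and all }s>0 .
\]
If $s=t_2-t_1>0$, the orbit itself gives equality, and this is \eqref{st1}. For any $t_1,t_2$, the left side tends to the right side as $s\to+\infty$ by Proposition \ref{uniq}, and this gives \eqref{st2}.

\medskip
\noindent{\em Step 3: static curves come from orbits in $\tilde\Sigma$.}
Let $(x(\cdot),u(\cdot))$ be static and put $b(t)=u_-(x(t))-u(t)$. Letting $s\to+\infty$ in \eqref{st2} shows that $b\geq0$. For each $t_1$, Lemma \ref{decay}(1) provides $\delta>0$ such that
\[
u_-(x(t_2))-h_{x(t_1),u(t_1)}(x(t_2),s)\leq e^{-\delta s}\,b(t_1)\qquad\text{for all }t_2\text{ and all }s>0 .
\]
With \eqref{st2} this gives $b(t_2)\leq b(t_1)$ for all $t_1,t_2$, so $b$ is constant. With \eqref{st1} it gives $b(t_1+1)\leq e^{-\delta}b(t_1)$. Hence $b\equiv0$.

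By \eqref{st1} and Lemma \ref{cpt}, for any $t_1<t_2$ there is now a $u_-$-calibrated curve on $[t_1,t_2]$ from $x(t_1)$ to $x(t_2)$. Given $t<t'$, join three such curves to get a calibrated curve that agrees with $x(\cdot)$ at the times $t-1$, $t$, $t'$, $t'+1$. By Lemma \ref{var} and \eqref{interior}, the jet
\[
z(t)=\big(x(t),u_-(x(t)),Du_-(x(t))\big)
\]
exists and satisfies $z(t')=\Phi_{t'-t}(z(t))$. So $z(\cdot)$ is a complete orbit in $Z_{u_-}$ whose $(x,u)$-component is the given static curve. It lies in $\tilde\Sigma$ by \eqref{Sigma}.

\medskip
The three steps give $\tilde\cA=\tilde\Sigma=\tilde\cI_{u_+}=G_{u_-}\cap G_{u_+}$. This set is non-empty, compact and invariant because $\tilde\Sigma$ is. The inverse of $\pi|_{\tilde\cA}$ is $x\mapsto(x,u_-(x),Du_-(x))$, which is Lipschitz by Main Result \ref{R3}. \qed

\subsection{Proof of Main Result \ref{R5}}

The function $B(t)=B_{v_+}(\gm(t))\geq0$ is the gap of the path $(\gm,v_+\circ\gm)$ with respect to $u_-$. Lemma \ref{decay}(1), with $A>\|B_{v_+}\|_\infty$, gives
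\[
B(t')\leq e^{-\delta(t'-t)}B(t)\qquad\text{for }t'\geq t\geq0 .
\]
It remains to see that $B$ never vanishes when $\gm(0)\notin\cA$. The orbit over $\gm$ lies in $G_{v_+}$ by \eqref{G}. If $B(t)=0$ for some $t$, then by \eqref{I} and Step 1 this orbit meets the invariant set $\tilde\Sigma=\tilde\cA$. This forces $\gm(0)\in\cA$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
The $\alpha$-limit set of a point of $G_{u_-}$ is an invariant subset of $G_{u_-}$, so it lies in $\tilde\Sigma=\tilde\cA$. The $\omega$-limit set of a point of the compact set $G_{v_+}$ is a non-empty subset of $G_{v_+}$. It projects into $\cI_{v_+}$ by Main Result \ref{R5}. So it lies in $\tilde\cI_{v_+}$ by \eqref{I}, and $\tilde\cI_{v_+}\subset\tilde\cA$ by Step 1.
\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{explicit}]
Consider $T_t^-\varphi(x)$. For a curve $\gm:[0,t]\to M$ of finite action ending at $x$, put
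\[
W(s)=T_s^-\varphi(\gm(s)),\qquad m(s)=W(0)+\int_0^sL(\gm,W,\dot\gm)\,d\sigma-W(s).
\]
Then $m(0)=0$, and \eqref{im} says that $m\geq0$ and $\inf_\gm m(t)=0$. For $s<s'$, append $\gm|_{[s,s']}$ to almost optimal curves for $W(s)$. This gives $W(s')\leq W(s)+\int_s^{s'}L(\gm,W,\dot\gm)\,d\sigma$, so $m$ is non-decreasing.

Let $w$ be the lift of $\gm$ with $w(0)=W(0)$. Then $\rho=w-W$ satisfies $\rho(s)=m(s)+\int_0^sk\rho\,d\sigma$ for a measurable $k$ with $|k|\leq\lambda$. Solving this linear equation gives
\[
\rho(t)=\int_0^t\exp\Big(\int_s^tk\Big)\,dm(s)\in\big[e^{-\lambda t}m(t),\,e^{\lambda t}m(t)\big].
\]
Hence $\inf_\gm\rho(t)=0$, which is the formula for $T_t^-$.

For $h$, repeat the argument with Lipschitz curves from $x_0$ to $x$, taking $W(0)=u_0$ and $W(s)=h_{x_0,u_0}(\gm(s),s)$ for $s>0$. Continuity of $m$ at $0$ is not needed. Finally, time reversal turns \eqref{ip} into \eqref{im} for $\check L$ and $-\varphi$, which gives the formula for $T_t^+$.
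\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BGH} G. Buttazzo, M. Giaquinta and S. Hildebrandt, One-dimensional variational problems, Oxford Lecture Series in Mathematics and its Applications \textbf{15}, Oxford University Press, 1998.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang and J. Yan, Herglotz' variational principle and Lax-Oleinik evolution, arXiv:1907.05769.

\bibitem{CCWY} P. Cannarsa, W. Cheng, K. Wang and J. Yan, Herglotz' generalized variational principle and contact type Hamilton-Jacobi equations, arXiv:1804.03411.

\bibitem{CS} P. Cannarsa and C. Sinestrari, Semiconcave functions, Hamilton-Jacobi equations, and optimal control, Birkh\"auser, 2004.

\bibitem{Fat97} A. Fathi, Th\'eor\`eme KAM faible et th\'eorie de Mather sur les syst\`emes lagrangiens, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997), 1043--1046.

\bibitem{Fat} A. Fathi, Weak KAM theorem in Lagrangian dynamics, preliminary version 10, Lyon, 2008.

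\bibitem{JW} L. Jin and L. Wang, Exponential convergence of 1-graph of the solution semigroup of contact Hamilton-Jacobi equations, arXiv:1710.10799.

\bibitem{JY} L. Jin and J. Yan, Global dynamics of contact Hamiltonian systems (I): monotone systems, arXiv:2008.03442.

\bibitem{Mn} R. Ma\~n\'e, Lagrangian flows: the dynamics of globally minimizing orbits, Bol. Soc. Brasil. Mat. \textbf{28} (1997), 141--153.

\bibitem{MS} S. Mar\`o and A. Sorrentino, Aubry-Mather theory for conformally symplectic systems, Commun. Math. Phys. \textbf{354} (2017), 775--808.

\bibitem{Mat} J. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, Math. Z. \textbf{207} (1991), 169--207.

\bibitem{NWY} P. Ni, L. Wang and J. Yan, A representation formula of the viscosity solution of the contact Hamilton-Jacobi equation and its applications, arXiv:2101.00446.

\bibitem{SWY} X. Su, L. Wang and J. Yan, Weak KAM theory for Hamilton-Jacobi equations depending on unknown functions, Discrete Contin. Dyn. Syst. \textbf{36} (2016), 6487--6522.

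\bibitem{WWY0} K. Wang, L. Wang and J. Yan, Implicit variational principle for contact Hamiltonian systems, Nonlinearity \textbf{30} (2017), 492--515.

\bibitem{WWY1} K. Wang, L. Wang and J. Yan, Variational principle for contact Hamiltonian systems and its applications, J. Math. Pures Appl. \textbf{123} (2019), 167--200.

\bibitem{WWY} K. Wang, L. Wang and J. Yan, Aubry-Mather and weak KAM theories for contact Hamiltonian systems. Part 1: Strictly increasing case, arXiv:1801.05612. Published as Aubry-Mather theory for contact Hamiltonian systems, Commun. Math. Phys. \textbf{366} (2019), 981--1023. Numbers refer to the arXiv version.

\bibitem{WWYII} K. Wang, L. Wang and J. Yan, Aubry-Mather theory for contact Hamiltonian systems II, arXiv:2107.07088.

\end{thebibliography}

\end{document}
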